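\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\FCD}{\textsc{FCD}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\MOV}{MOV}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\dist}{dist}

\title{A Gy\H{o}ri--Lov\'asz Theorem for Fair Districting over Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the NP-hard \textsc{Fair Connected Districting} problem is guaranteed to have a solution. The task is to split a vertex-colored graph into $k$ connected districts, each with a small margin of victory, that is, a small lead of its most frequent color over the second most frequent one. We prove that vertex connectivity linear in $k$ suffices, \emph{regardless of the numbers of vertices and colors}. If $k$ is a prime power, then every $180k$-connected graph with overall margin $M$ has a partition into $k$ connected districts of equal size (up to rounding) with margins at most $\lceil M/k\rceil+1$. For arbitrary $k$, the same holds up to factors $1\pm\varepsilon$ with connectivity $720k/\varepsilon$. More generally, connectivity $\mathcal{O}(qk)$ controls the $q$ most frequent colors of every district. Linear connectivity is necessary, and no fixed connectivity guarantees a margin asymptotically below $M/k$. For two districts, it is even NP-hard to distinguish graphs that admit margin zero from graphs that force a margin of almost $M/2$.
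\end{abstract}

\section{Introduction}
Stoica et al.~\cite{Stoica} proposed to judge a division of agents into districts by the margins of victory it creates. Boehmer, Koana, and Niedermeier~\cite{BKN} singled out the resulting \textsc{Fair Connected Districting} (\FCD) problem and charted its complexity. They showed that \FCD{} is NP-hard for two districts and two colors, and also on trees. Their algorithms need graphs that resemble paths, trees, or stars. In this paper, we turn to the underlying existence question: which networks can be districted fairly, however the agents' types are placed on them?

There is a natural benchmark. Think of voters who support different parties, or of pupils from different groups, and let $M$ be the margin of victory of the whole population. If districts need not be connected, then we can deal out every color evenly. This gives $k$ districts of equal size with margins of about $M/k$. With two colors, nothing better is possible.

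Connected districts make this much harder. For a single color, the classical theorem of Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz} removes the difficulty: a $k$-connected graph can be split into $k$ connected parts of any prescribed sizes. With many colors, however, no fixed connectivity allows us to deal out all colors evenly (Observation~\ref{ob:colors}). Our main finding is that the \emph{margins} of the even deal can be achieved nevertheless, with connectivity only a constant factor above that of the Gy\H{o}ri--Lov\'asz theorem.

\subsection{Related Work}
The closest work is by Soltan, Yannakakis, and Zussman~\cite{SYZ}. They proved that a 3-connected graph with two colors has a connected bipartition that halves both colors. Their method, convex embeddings in the plane, treats two districts and two colors. Hajiaghayi et al.~\cite{HJKM} recently made the Gy\H{o}ri--Lov\'asz theorem algorithmic, also for one weight function. Disjoint connected dominating sets let the remaining vertices choose their districts freely. However, Censor-Hillel, Ghaffari, and Kuhn~\cite{CGK} showed that guaranteeing $k$ such sets requires connectivity growing logarithmically with the number of vertices. To the best of our knowledge, no earlier connectivity bound for fair districts is independent of both the number of vertices and the number of colors.

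In the ham sandwich theorem and in Alon's necklace theorem~\cite{Alon}, the dimension or the number of cuts grows with the number of colors. Blagojevi\'c et al.~\cite{BPSZ} studied convex partitions of many measures in which every part meets several of them. Equalizing non-additive functions over a prime-power number of parts is a known technique in convex geometry~\cite{KHA}, and we follow this general scheme. Lemma~\ref{le:seed} adapts Lov\'asz's connectivity lemma~\cite{Lovasz} (see also~\cite{BKL}), and Lemma~\ref{le:minor} is a version of the dense-minor lemmas of Mader~\cite{Mader} and Thomason~\cite{Thomason}. We prove both in the form needed here.

\subsection{Contribution}
Let $\gap_q(U)$ be the difference between the largest and the $q$th largest color count in a vertex set $U$. Thus $\gap_2$ is the margin of victory. Our main result (Theorem~\ref{th:main}) states that, for every prime power $k$, every colored $90qk$-connected graph $G=(V,E)$ has a partition into connected districts $V_1,\dots,V_k$ with
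\[
|V_i|\in\{\lfloor |V|/k\rfloor,\lceil |V|/k\rceil\}
\qquad\text{and}\qquad
\gap_q(V_i)\le\lceil \gap_q(V)/k\rceil+1 .
\]
In particular, if the election is tied in the whole graph, then it can be tied up to one vote in all districts at once, however many parties compete. For every other $k$, we obtain the same statement up to factors $1\pm\varepsilon$ with connectivity $360qk/\varepsilon$. Choosing $q$ as the number of colors gives every district its share of every color up to rounding (Corollary~\ref{co:prop}). This carries the existence result of Soltan et al.~\cite{SYZ} to more colors and more districts, with connectivity linear in both numbers.

The proof has two main ingredients. First, connectivity $\mathcal{O}(dk)$ suffices to equalize any $d$ continuous statistics of the districts (Proposition~\ref{pr:equal}). Relying on a clique minor here would lose a factor $\sqrt{\log(dk)}$, which we avoid by routing through a minor that is merely dense. Second, only $3q-1$ statistics are needed to control the $q$ leading colors among arbitrarily many (Lemma~\ref{le:level}).

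We complement this with matching lower bounds. Connectivity at least $k$ is necessary. For all color proportions, there are graphs of arbitrarily high connectivity in which every connected districting is nearly proportional, so the margin $M/k$ is asymptotically optimal (Proposition~\ref{pr:tight}). For two districts, $M/2$ is a sharp complexity threshold on highly connected graphs. Just above it, \FCD{} always has a solution, and at any fixed fraction of it, \FCD{} is NP-hard (Theorem~\ref{th:hard}).

Our positive results are existential. They decide \FCD{} above the threshold, but they do not give a polynomial-time algorithm that constructs the districts.

\paragraph{Organization.}
Section~\ref{se:prel} fixes notation and states the topological tools. Section~\ref{se:space} proves the equalization result, and Section~\ref{se:main} applies it to \FCD. Section~\ref{se:lower} contains the lower bounds.

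\section{Preliminaries}\label{se:prel}
Let $[b]=\{1,\dots,b\}$. Graphs are finite, simple, and undirected, and $n=|V|$. A graph is \emph{$\kappa$-connected} if its vertex connectivity is at least $\kappa$. A \emph{rounding} of a real number $y$ is one of $\lfloor y\rfloor$ and $\lceil y\rceil$.

\paragraph{Fair Connected Districting.}
Every vertex has one color from a set $C=\{c_1,\dots,c_{|C|}\}$. For $U\subseteq V$, let $\chi_j(U)$ be the number of vertices of color $c_j$ in $U$. Let $\tp_j(U)$ be the $j$th largest of these numbers, with $\tp_j(U)=0$ for $j>|C|$. We set $\gap_q(U)=\tp_1(U)-\tp_q(U)$ and $\MOV(U)=\gap_2(U)$. A \emph{$k$-districting} is a partition of $V$ into $k$ non-empty sets that induce connected subgraphs.

\begin{quote}
\textsc{Fair Connected Districting} (\FCD)\\
\textbf{Input:} A vertex-colored graph and integers $k$, $\ell$, $s_{\min}$, $s_{\max}$.\\
\textbf{Question:} Is there a $k$-districting $(V_1,\dots,V_k)$ with $\MOV(V_i)\le\ell$ and $s_{\min}\le|V_i|\le s_{\max}$ for all $i\in[k]$?
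\end{quote}

\paragraph{Topological Tools.}
All complexes are finite regular cell complexes. We write $\conn(X)\ge\lambda$ if $X$ is non-empty and every continuous map $S^j\to X$ with $0\le j\le\lambda$ extends to the $(j+1)$-ball. For $\lambda\le-2$, the condition is void. A join of $f$ non-empty discrete sets satisfies $\conn\ge f-2$. Besides the KKM lemma, we use three known results.
\begin{itemize}
\item[(T1)] \emph{Nerve theorem} \cite[Theorem~10.6]{Bjorner}. Let $X$ be covered by finitely many subcomplexes. Suppose that every non-empty intersection of $j\ge1$ of them satisfies $\conn\ge\lambda-j+1$. Then $\conn(X)\ge\lambda$ if and only if the nerve of the cover satisfies $\conn\ge\lambda$.
\item[(T2)] \emph{Deleted products} \cite{BSS}. Order the $p$-tuples of pairwise disjoint non-empty subsets of an $(N+p)$-element set by componentwise inclusion. The order complex of this poset has dimension $N$ and satisfies $\conn\ge N-1$.
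\item[(T3)] \emph{Volovikov's theorem} \cite{Volovikov}. Let an elementary abelian group act on a complex $X$ with $\conn(X)\ge N-1$ and on $S^{N-1}$, such that no point of either space is fixed by the whole group. Then there is no continuous equivariant map $X\to S^{N-1}$.
\end{itemize}

\section{The Space of Connected Districtings}\label{se:space}
In this section, colors play no role. In Section~\ref{sub:frac}, we introduce fractional districtings and show that those extending given connected sets form a highly connected space. In Section~\ref{sub:minor}, we extend this to sets that still have to be connected through a dense minor. In Section~\ref{sub:equal}, we deduce the equalization result.

Throughout, $G=(V,E)$ is $\kappa$-connected with $\kappa\ge 1$. Districts are labeled by the elements of an elementary abelian group $\Gamma$ of order $p\ge2$. We fix a non-zero element $\gamma\in\Gamma$.

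\subsection{Fractional Districtings}\label{sub:frac}
Consider $x\in[0,1]^{V\times\Gamma}$ with $\sum_h x_{v,h}=1$ for all $v\in V$. The \emph{core} of label $h$ is $K_h(x)=\{v\mid x_{v,h}=1\}$. We call $x$ \emph{admissible} if
\begin{itemize}
\item every core is non-empty and induces a connected subgraph, and
\item whenever $x_{v,h}>0$, the vertex $v$ lies in $K_h(x)$ or has a neighbor in $K_h(x)$.
\end{itemize}
Let $\cP$ be the set of admissible points. Admissibility depends only on the support of $x$. Shrinking the support preserves it, since each core then only gains neighbors of the old core. Hence $\cP$ is a subcomplex of a product of $n$ simplices. The group $\Gamma$ acts on $\cP$ by $(g\cdot x)_{v,h}=x_{v,h-g}$.

A \emph{seed} is a tuple $A=(A_h)_{h\in\Gamma}$ of pairwise disjoint non-empty vertex sets that induce connected subgraphs. Let $\cP(A)$ be the subcomplex of all $x\in\cP$ with $A_h\subseteq K_h(x)$ for all $h$.

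\begin{lemma}\label{le:seed}
Every seed $A$ satisfies $\conn(\cP(A))\ge\kappa-2$.
\end{lemma}
\begin{proof}
We use induction on the size of $U=V\setminus\bigcup_hA_h$. If $U=\emptyset$, then $\cP(A)$ is a point. Otherwise, for $v\in U$, let $O_v$ be the set of labels $h$ such that $v$ has a neighbor in $A_h$. Let $U'=\{v\in U\mid O_v\neq\emptyset\}$.

For $v\in U'$ and $h\in O_v$, let $X_{v,h}=\{x\in\cP(A)\mid v\in K_h(x)\}$. An intersection of such complexes is empty if some vertex occurs with two labels. Otherwise, it equals $\cP(A')$ for a larger seed $A'$, so by induction it is non-empty and satisfies $\conn\ge\kappa-2$. Thus, the nerve of the complexes $X_{v,h}$ is the join of the discrete sets $O_v$, $v\in U'$.

Let $x\in\cP(A)$. If $K_h(x)\ne A_h$ for some $h$, then the connected set $K_h(x)$ contains a vertex $v\in U$ adjacent to $A_h$, and $x\in X_{v,h}$. If $K_h(x)=A_h$ for all $h$, then every $v\in U$ is supported on $O_v$, which forces $U'=U$. We distinguish two cases.

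If $U'\neq U$, then the $X_{v,h}$ cover $\cP(A)$. Moreover, $U'$ separates $U\setminus U'$ from $\bigcup_hA_h$, so $|U'|\ge\kappa$. The nerve satisfies $\conn\ge\kappa-2$, and (T1) applies.

If $U'=U$, then let $\Pi$ consist of all points that assign each $A_h$ fully to $h$ and support each $v\in U$ on $O_v$. This is a product of simplices contained in $\cP(A)$. Together with the $X_{v,h}$, it covers $\cP(A)$. Every non-empty intersection of complexes $X_{v,h}$ meets $\Pi$ in a non-empty face of $\Pi$. Hence the nerve of the enlarged cover is a cone, and (T1) applies again.
\end{proof}

\subsection{Routing through a Dense Minor}\label{sub:minor}
We next need a part of the graph in which districts can pass each other. A minor with many short paths is enough.

\begin{lemma}\label{le:minor}
For every integer $t\ge1$, every graph of average degree at least $6t+18$ has a minor $H$ with more than $t$ vertices in which any two vertices have at least $t$ common neighbors.
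\end{lemma}
\begin{proof}
Let $\varphi$ be an increasing function on the integers $v\ge v_0$ with $\varphi(v_0)>\binom{v_0}{2}$. Call a graph \emph{rich} if it has $v\ge v_0$ vertices and at least $\varphi(v)$ edges. Let $J$ be a minor-minimal rich graph, with $v$ vertices. Then $v>v_0$, there is no isolated vertex, and $J$ has $\lceil\varphi(v)\rceil$ edges. Since no contraction is rich, every edge lies in more than $\varphi(v)-\varphi(v-1)-1$ triangles. So the neighborhood of a vertex of minimum degree induces a graph $J'$ with
\[
|V(J')|\le 2\lceil\varphi(v)\rceil/v
\qquad\text{and}\qquad
\delta(J')>\varphi(v)-\varphi(v-1)-1,
\]
where $\delta$ denotes the minimum degree.

We apply this twice, with $s=t+3$. First, take $\varphi(v)=3sv$ and $v_0=1$. This yields a minor with at most $6s$ vertices and minimum degree at least $3s$. As $1+\ln 6<3$, this minor is rich for $\varphi(v)=\frac{sv}{2}(1+\ln\frac vs)$ and $v_0=s$. The second application yields a minor $H$ and some $v>s$ with
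\[
2\delta(H)-|V(H)|>s(v-1)\ln\frac{v}{v-1}-2-\frac2v\ge s\,\frac{v-1}{v}-3>s-4 .
\]
So $2\delta(H)-|V(H)|\ge t$, which implies both claims.
\end{proof}

Fix such a minor $H$ of $G$, with branch sets $B_y\subseteq V$ for $y\in V(H)$. A \emph{request} is a triple $(y,z,h)$ of distinct vertices $y,z\in V(H)$ and a label $h$. A point $x\in\cP$ \emph{meets} this request if $B_w\subseteq K_h(x)$ for some common neighbor $w$ of $y$ and $z$ in $H$.

Let $S=(S_h)_{h\in\Gamma}$ be a tuple of pairwise disjoint non-empty subsets of $V(H)$, and write $|S|=\sum_h|S_h|$. Let $R$ be a set of requests. We call $(S,R)$ \emph{linked} if
\begin{itemize}
\item every $(y,z,h)\in R$ has $y\in S_h$ and $z\in\bigcup_{h'}S_{h'}$, and
\item each $S_h$ induces a connected subgraph of $H$ after adding the edges $yz$ for all $(y,z,h)\in R$.
\end{itemize}
Let $\cP(S,R)$ be the subcomplex of all $x\in\cP$ that meet all requests in $R$ and satisfy $B_y\subseteq K_h(x)$ for all $h$ and all $y\in S_h$.

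\begin{lemma}\label{le:request}
If $(S,R)$ is linked, then $\conn(\cP(S,R))\ge\lambda$ for $\lambda=\min\{\kappa-2,\ t-|S|-|R|-1\}$.
\end{lemma}
\begin{proof}
We use induction on $|R|$ and may assume $\lambda\ge-1$. If $R=\emptyset$, then the sets $\bigcup_{y\in S_h}B_y$ form a seed, and Lemma~\ref{le:seed} applies. Otherwise, pick $(y,z,h)\in R$ and let $R'$ consist of the other requests. If $S_h$ contains a common neighbor of $y$ and $z$, then $(S,R')$ is linked and $\cP(S,R)=\cP(S,R')$, so we are done.

Otherwise, let $W$ be the set of common neighbors of $y$ and $z$ outside $\bigcup_{h'}S_{h'}$. It is non-empty, since $t>|S|$. For non-empty $W'\subseteq W$, let $S+W'$ arise from $S$ by adding $W'$ to $S_h$. The pair $(S+W',R')$ is linked. As cores are disjoint, a point of $\cP(S,R)$ meets $(y,z,h)$ through a vertex of $W$. Hence
\[
\cP(S,R)=\bigcup_{w\in W}\cP(S+\{w\},R').
\]
The intersection of the members indexed by $W'$ is $\cP(S+W',R')$. By induction, it satisfies $\conn\ge\lambda-|W'|+1$. In particular, it is non-empty if $|W'|\le\lambda+2$. So the nerve has the same $(\lambda+1)$-skeleton as the simplex on $W$ and satisfies $\conn\ge\lambda$. Now (T1) applies.
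\end{proof}

\subsection{Equalizing Continuous Statistics}\label{sub:equal}
We now build a symmetric family of fractional districtings. The point to watch is that each member of the family may involve only linearly many requests.

\begin{proposition}\label{pr:equal}
Let $d\ge1$ and $\kappa\ge(30d+12)p$. For every continuous map $F\colon\cP\to\mathbb{R}^d$, there is an $x\in\cP$ such that
\begin{enumerate}
\item[(i)] $F(g\cdot x)=F(x)$ for all $g\in\Gamma$, and
\item[(ii)] for every $h\in\Gamma$, some edge joins $K_h(x)$ and $K_{h+\gamma}(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N=d(p-1)$ and $t=5N+2p$. Then $\kappa\ge6t+18$, so Lemma~\ref{le:minor} provides a minor $H$. Fix a linearly ordered set of $N+p$ vertices of $H$. Let $Q$ be the poset of all tuples $(S_h)_{h\in\Gamma}$ of pairwise disjoint non-empty subsets of this set. The group $\Gamma$ acts freely on $Q$ by $(g\cdot S)_h=S_{h-g}$.

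\emph{Requests.} For $S\in Q$, let $R(S)$ contain, for every label $h$,
\begin{itemize}
\item the request $(y,z,h)$ for any two consecutive elements $y<z$ of $S_h$, and
\item the \emph{ring request} $(\min S_h,\min S_{h+\gamma},h)$.
\end{itemize}
For a non-empty chain $\sigma$ in $Q$, put $R(\sigma)=\bigcup_{S\in\sigma}R(S)$ and $D(\sigma)=\cP(\max\sigma,R(\sigma))$. The pair $(\max\sigma,R(\sigma))$ is linked.

To bound $|R(\sigma)|$, extend $\sigma$ to a chain that starts at a tuple of singletons and adds one vertex at a time. The first tuple has $p$ requests, and there are at most $N$ steps. Adding a vertex to $S_h$ creates at most two new requests if it is not the new minimum. Otherwise, it creates one request with its successor and two ring requests. Hence $|R(\sigma)|\le p+3N$. As $|\max\sigma|\le N+p$, Lemma~\ref{le:request} gives
\[
\conn(D(\sigma))\ge N-1 .
\]
By definition, $D(g\cdot\sigma)=g\cdot D(\sigma)$, and $\sigma\subseteq\sigma'$ implies $D(\sigma')\subseteq D(\sigma)$. The ring requests ensure that every point of $D(\sigma)$ satisfies (ii).

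\emph{An equivariant family.} Let $Z$ be the barycentric subdivision of the order complex of $Q$. Its simplices are the flags $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of non-empty chains. By (T2), $Z$ has dimension $N$ and $\conn(Z)\ge N-1$. An element of $\Gamma$ that fixes a flag fixes every tuple in $\sigma_0$, so $\Gamma$ acts freely on the simplices.

By induction on $j$, we construct an equivariant map $f\colon Z\to\cP$ that sends each simplex $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ into $D(\sigma_0)$. Pick one $j$-simplex from each orbit. Each of its proper faces is already mapped into some $D(\sigma_i)\subseteq D(\sigma_0)$. Since $j\le N$ and $\conn(D(\sigma_0))\ge N-1$, the map extends to the simplex within $D(\sigma_0)$. Translating by $\Gamma$ defines it on the whole orbit.

\emph{The test map.} Let $Y=\{(y_g)\in(\mathbb{R}^d)^\Gamma\mid\sum_gy_g=0\}$, on which $\Gamma$ acts by shifting the indices. This space has dimension $N$, and only its origin is fixed by all of $\Gamma$. Define $\Psi\colon Z\to Y$ by
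\[
\Psi(z)_g=F\bigl((-g)\cdot f(z)\bigr)-\frac1p\sum_{g'\in\Gamma}F\bigl(g'\cdot f(z)\bigr).
\]
This map is continuous and equivariant. If it had no zero, then normalizing it would contradict (T3). For a zero $z$, the point $x=f(z)$ satisfies (i) and (ii).
\end{proof}

\section{\textsc{FCD} on Highly Connected Graphs}\label{se:main}
Applying Proposition~\ref{pr:equal} to all color counts would need connectivity proportional to $|C|$. Equalizing just the margins is not enough either, since the common margin could be large. In Section~\ref{sub:tie}, we find $3q-1$ statistics that avoid both problems. In Section~\ref{sub:round}, we round the resulting fractional districting.

Fix $q\ge2$. By adding unused colors, we may assume $|C|\ge q$. We number the colors such that their totals $n_j=\chi_j(V)$ satisfy $n_1\ge n_2\ge\dots\ge n_{|C|}$.

\subsection{Tying the Leading Colors}\label{sub:tie}
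To handle numbers of districts that are not prime powers, we allow a district to consist of several labels. Fix a non-empty set $I\subseteq\Gamma$, and let $\alpha=|I|/p$ and $\theta=\alpha n_q$. For $x\in\cP$ and $g\in\Gamma$, the amount of color $c_j$ held by the labels in $I+g$ is
\[
w_j(x,g)=\sum_{v\text{ of color }c_j}\ \sum_{h\in I+g}x_{v,h}.
\]
Every label lies in $|I|$ translates of $I$. So the average of $w_j(x,g)$ over all $g$ is $\alpha n_j$.

The idea is to share the $q-1$ largest colors evenly and to divide the other colors into $q$ teams whose strongest members are equally strong. Since the teams must vary continuously, a few colors will be split between teams. We make these harmless by sharing them evenly as well.

Call the colors $c_j$ with $j\ge q$ \emph{minor}, and represent $c_j$ by the interval $J_j=[j-1,j]\subseteq\mathbb{R}$. A \emph{cut vector} $s$ consists of real numbers $q-1=s_0\le s_1\le\dots\le s_q=|C|$. It defines the \emph{teams} $T_a=[s_{a-1},s_a]$ for $a\in[q]$. Writing $|T|$ for the length of an interval $T$, let
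\[
M(x,g,T)=\max\Bigl\{\theta,\ \max_{j\ge q}\,|T\cap J_j|\cdot w_j(x,g)\Bigr\}.
\]
The \emph{statistics} of $(x,s)$ at $g$ are the following $3q-1$ numbers, all continuous in $(x,s)$:
\begin{enumerate}
\item[(S1)] $\sum_jw_j(x,g)$;
\item[(S2)] $w_j(x,g)$ for $j\in[q-1]$;
\item[(S3)] $\sum_{j\ge q}\dist(s_a,\mathbb{R}\setminus J_j)\cdot w_j(x,g)$ for $a\in[q-1]$;
\item[(S4)] $M(x,g,T_a)$ for $a\in[q]$.
\end{enumerate}
For $\eta\ge0$, we call $s$ \emph{$\eta$-even} for $x$ if
\[
\mu(T_a):=\eta\,|T_a|+\sum_{g\in\Gamma}M(x,g,T_a)
\]
is the same for all $a\in[q]$.

\begin{lemma}\label{le:cut}
Let $\eta>0$. Every $x\in\cP$ has a unique $\eta$-even cut vector $s(x)$. It depends continuously on $x$, and $s(g\cdot x)=s(x)$ for all $g\in\Gamma$.
\end{lemma}
\begin{proof}
The function $\mu$ is continuous, equals $p\theta$ on intervals of length zero, and is strictly increasing under inclusion. The cut vectors form a simplex whose barycentric coordinates are the normalized team lengths. For $a\in[q]$, consider the closed set of cut vectors for which $T_a$ maximizes $\mu$ among the teams. The maximum is always attained by a team of positive length. So the KKM lemma gives a point common to all $q$ sets, which is $\eta$-even.

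Suppose that $s\neq s'$ are both $\eta$-even, where $s_a>s'_a$ for some $a$. Take a maximal run $a,\dots,b$ of indices with this property. Then $T_a\supsetneq T'_a$ and $T_{b+1}\subsetneq T'_{b+1}$. So the common value of $\mu$ for $s$ is both larger and smaller than that for $s'$, a contradiction.

The map $x\mapsto s(x)$ has a closed graph and takes values in a compact set, so it is continuous. Replacing $x$ by $g\cdot x$ only permutes the summands of $\mu$.
\end{proof}

We next show that equal statistics determine the $q$ largest color counts.

\begin{lemma}\label{le:level}
Let $s$ be $0$-even for $x$, and suppose that the statistics of $(x,s)$ are the same at all $g\in\Gamma$. Then there is a $\nu\ge\theta$ such that, for all $g\in\Gamma$,
\begin{enumerate}
\item[(i)] $\sum_jw_j(x,g)=\alpha n$, and $w_j(x,g)=\alpha n_j$ for $j\in[q-1]$, and
\item[(ii)] for $j\in[q]$, the $j$th largest of the numbers $w_1(x,g),\dots,w_{|C|}(x,g)$ is $\max\{\alpha n_j,\nu\}$.
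\end{enumerate}
\end{lemma}
\begin{proof}
A quantity that does not depend on $g$ equals its average. Thus, (S1) and (S2) give (i). By (S4) and $0$-evenness, $M(x,g,T_a)$ has the same value $\nu\ge\theta$ for all $g$ and $a$.

Call a minor color $c_j$ \emph{split} if some $s_a$ lies in the interior of $J_j$. In this case, the corresponding statistic (S3) is a fixed positive multiple of $w_j(x,g)$. Hence $w_j(x,g)=\alpha n_j\le\theta$ for all $g$. If a minor color $c_j$ is not split, then $J_j$ lies in exactly one team and meets the others in length zero. This gives $w_j(x,g)\le\nu$. So no minor color ever exceeds $\nu$.

Suppose that $\nu=\theta$. Then $w_q(x,g)$ is at most $\theta$ for all $g$ and has average $\theta$, so it always equals $\theta$. The $q$ largest counts are therefore $\alpha n_1,\dots,\alpha n_q$, as claimed.

Suppose that $\nu>\theta$, and fix $g$. For each team $T_a$, some minor color $c_j$ satisfies $|T_a\cap J_j|\cdot w_j(x,g)=\nu$. This color exceeds $\theta$, so it is not split. Hence $J_j\subseteq T_a$ and $w_j(x,g)=\nu$. Different teams give different colors, so at least $q$ minor colors have count exactly $\nu$. The non-minor colors have counts $\alpha n_1,\dots,\alpha n_{q-1}$, and (ii) follows.
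\end{proof}

\subsection{From Fractional to Integral Districts}\label{sub:round}
We can now describe the size and the $q$ largest color counts of every district up to rounding.

\begin{theorem}\label{th:profile}
Let $k,q\ge2$, let $a_1,\dots,a_k$ be positive integers with sum $p$, and let $\alpha_i=a_i/p$. Suppose that
\begin{enumerate}
\item[(a)] $p=k$ is a prime power and $G$ is $90qp$-connected, or
\item[(b)] $p$ is a prime, the $a_i$ take at most two values, and $G$ is $180qp$-connected.
\end{enumerate}
Then, for every coloring of $G$, there are a $k$-districting $(V_1,\dots,V_k)$ and reals $\nu_i\ge\alpha_i\tp_q(V)$ such that, for all $i\in[k]$ and $j\in[q]$,
\begin{itemize}
\item $|V_i|$ is a rounding of $\alpha_in$, and
\item $\tp_j(V_i)$ is a rounding of $\max\{\alpha_i\tp_j(V),\nu_i\}$.
\end{itemize}
If $|C|\le q$, then moreover $\chi_j(V_i)$ is a rounding of $\alpha_i\chi_j(V)$ for every color $c_j$.
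\end{theorem}
\begin{proof}
We first partition the labels into sets $I_1,\dots,I_k$ with $|I_i|=a_i$. In case (a), let $\Gamma$ be elementary abelian of order $k$ and take singletons. In case (b), let $\Gamma=\mathbb{Z}_p$ and $\gamma=1$, and take sets of consecutive residues. Let $\mathcal{I}$ contain one of the sets $I_i$ for each occurring size. Then every $I_i$ is a translate of a member of $\mathcal{I}$.

\emph{A fractional solution.} Fix $\eta>0$. For $I\in\mathcal{I}$, let $s^I(x)$ be the cut vector from Lemma~\ref{le:cut}. Let $F(x)$ list, for every $I\in\mathcal{I}$, the statistics of $(x,s^I(x))$ at $g=0$. Since $s^I$ is invariant, $F((-g)\cdot x)$ lists the statistics at $g$.

The map $F$ is continuous. It has $d=3q-1$ coordinates in case (a) and $d\le6q-2$ coordinates in case (b). In both cases, $G$ is $(30d+12)p$-connected. So Proposition~\ref{pr:equal} gives a point $x$ with $\eta$-even cut vectors whose statistics do not depend on $g$, and in which $K_h(x)$ is adjacent to $K_{h+\gamma}(x)$ for all $h$.

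Let $\eta\to0$. By compactness, the points and their cut vectors converge along a subsequence. The limit $x\in\cP$ has $0$-even cut vectors whose statistics do not depend on $g$. The cores are still adjacent, since this property defines a subcomplex of $\cP$. Hence Lemma~\ref{le:level} applies to every $I\in\mathcal{I}$.

Put $z_{v,i}=\sum_{h\in I_i}x_{v,h}$. The $i$th fractional district has size $\alpha_in$. For $j\in[q]$, its $j$th largest color count is $\max\{\alpha_in_j,\nu_i\}$, for some $\nu_i\ge\alpha_in_q$. If $|C|=q$ (counting unused colors), then part (i) of Lemma~\ref{le:level} shows that it holds exactly $\alpha_in_j$ of every color $c_j$.

\emph{Rounding.} We view $z$ as a flow. A source sends one unit to each vertex $v$. If $v$ has color $c_j$, then it sends $z_{v,i}$ to a node $(i,j)$. The node $(i,j)$ forwards its inflow to a node $i$, which forwards its inflow to a sink. By the integrality theorem for flows, there is an integral flow whose value on every arc is a rounding of the fractional value. Put $v$ into $V_i$ if it sends its unit to a node $(i,j)$.

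The size and all color counts of $V_i$ are roundings of the fractional ones. Since floor and ceiling are monotone, the same holds for the $j$th largest count. Finally, $V_i$ contains $\bigcup_{h\in I_i}K_h(x)$, which is non-empty and connected. Every other vertex $v\in V_i$ has $z_{v,i}>0$, so by admissibility it is adjacent to this union. Thus, $G[V_i]$ is connected.
\end{proof}

Our main result follows.

\begin{theorem}\label{th:main}
Let $k,q\ge2$, and let $G$ be a graph colored with any number of colors.
\begin{enumerate}
\item[(a)] If $k$ is a prime power and $G$ is $90qk$-connected, then $G$ has a $k$-districting in which every district satisfies
\[
\lfloor n/k\rfloor\le|V_i|\le\lceil n/k\rceil
\quad\text{and}\quad
\gap_q(V_i)\le\lceil\gap_q(V)/k\rceil+1 .
\]
\item[(b)] If $0<\varepsilon\le1$ and $G$ is $(360qk/\varepsilon)$-connected, then $G$ has a $k$-districting in which every district satisfies
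\[
\lfloor(1-\varepsilon)n/k\rfloor\le|V_i|\le\lceil(1+\varepsilon)n/k\rceil
\quad\text{and}\quad
\gap_q(V_i)\le\lceil(1+\varepsilon)\gap_q(V)/k\rceil+1 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), apply Theorem~\ref{th:profile}(a). For (b), use Bertrand's postulate to pick a prime $p$ with $k/\varepsilon\le p\le2k/\varepsilon$. Apply Theorem~\ref{th:profile}(b) with $a_i\in\{\lfloor p/k\rfloor,\lceil p/k\rceil\}$, so that $|\alpha_i-1/k|\le\varepsilon/k$. This gives the bounds on the sizes. In both cases, $\nu_i\ge\alpha_i\tp_q(V)$ implies
\[
\gap_q(V_i)\le\bigl\lceil\max\{\alpha_i\tp_1(V),\nu_i\}\bigr\rceil-\lfloor\nu_i\rfloor<\alpha_i\gap_q(V)+2 .
\]
As the left-hand side is an integer, it is at most $\lceil\alpha_i\gap_q(V)\rceil+1$.
\end{proof}

For $q=2$, we obtain a sufficient condition for \FCD{} that can be checked in polynomial time.

\begin{corollary}\label{co:fcd}
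Let $k$ be a prime power. Every \FCD{} instance on a $180k$-connected graph with $s_{\min}\le\lfloor n/k\rfloor$, $s_{\max}\ge\lceil n/k\rceil$, and $\ell\ge\lceil\MOV(V)/k\rceil+1$ is a yes-instance.
\end{corollary}

The additive one cannot be dropped: with two equally frequent colors, a district of odd size has a positive margin. At the other extreme, $q=|C|$ yields proportional districts.

\begin{corollary}\label{co:prop}
Let $k$ be a prime power and $|C|\ge2$. Every $90|C|k$-connected graph has a $k$-districting in which $|V_i|$ is a rounding of $n/k$ and $\chi_j(V_i)$ is a rounding of $\chi_j(V)/k$ for all $i$ and $j$.
\end{corollary}

\section{Limits of High Connectivity}\label{se:lower}
We now examine how far these guarantees can be improved. Section~\ref{sub:conn} concerns the required connectivity, and Section~\ref{sub:hard} concerns the margin.

\subsection{The Required Connectivity}\label{sub:conn}
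The linear dependence on $k$ is optimal. For large $n$, the graph $K_{k-1,n-k+1}$ is $(k-1)$-connected. In every $k$-districting, some district avoids the small side and thus is a single vertex.

Moreover, the connectivity in Corollary~\ref{co:prop} has to grow with $|C|$, unlike that in Corollary~\ref{co:fcd}. The following example is of the type used by Censor-Hillel et al.~\cite{CGK}.

\begin{observation}\label{ob:colors}
For all $k,\kappa\ge2$, there are arbitrarily large $\kappa$-connected graphs with a fixed number of colors in which every $k$-districting without singletons puts an entire color class of size $\Omega(n)$ into one district.
\end{observation}
\begin{proof}
Take a clique on $k(\kappa-1)+1$ vertices, with a color of its own. For each $\kappa$-subset $e$ of the clique, add $L$ vertices of a new color whose neighborhood is $e$, where $L$ is arbitrarily large. Some $\kappa$-subset lies in a single district, and its $L$ attached vertices must join that district.
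\end{proof}

\subsection{NP-Hardness Below the Proportional Margin}\label{sub:hard}
With three or more colors, a planner could hope to beat $\MOV(V)/k$ by concentrating different minorities in different districts. We show that high connectivity does not guarantee this, and that it is NP-hard to recognize when it is possible. The idea is to nest the previous example many times. Then almost every group of agents lies behind a separator that belongs to a single district.

\paragraph{Construction.}
Let $\kappa\ge2$. Let $(X,\mathcal{E})$ be a hypergraph with $|X|>\kappa$ and $b\ge2$ hyperedges, each of size at least $\kappa$ (repetitions are allowed). Let $m_1\ge\dots\ge m_{|C|}$ be positive integers with sum $m$, where $|C|\ge2$. Let $r\ge1$ be an integer.

For every word $u$ over $\mathcal{E}$ of length less than $2r$, introduce a clique $X_u$ on a copy of $X$. For $e\in\mathcal{E}$, let $Q_{ue}\subseteq X_u$ be the copy of $e$. If the word $ue$ has length less than $2r$, then join $X_{ue}$ completely to $Q_{ue}$. Let $L$ be the total number of clique vertices, and give all of them color $c_1$.

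For every word $u$ of length $2r$, add a \emph{block} with $Lm_j$ vertices of color $c_j$ for each $j$. Every vertex of this block has neighborhood $Q_u$. Finally, delete $L$ vertices of color $c_1$ from one block. We call the other blocks \emph{ordinary}.

The graph has $n=b^{2r}Lm$ vertices, and $\chi_j(V)=nm_j/m$. It is $\kappa$-connected, since it arises from a clique on more than $\kappa$ vertices by adding vertices with at least $\kappa$ earlier neighbors each.

\paragraph{Proof of Correctness.}
We first show that all districts are nearly proportional if the hypergraph is hard to color.

\begin{lemma}\label{le:no}
Suppose that every map $X\to[k]$ is constant on at least $\rho b$ hyperedges, and let $\zeta=(k+1)b^{-r}+(1-\rho)^r$. Then every $k$-districting satisfies $\bigl|\chi_j(V_i)-|V_i|\,m_j/m\bigr|\le\zeta n$ for all $i$ and $j$. In particular, some district has margin at least $\MOV(V)/k-2\zeta n$.
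\end{lemma}
\begin{proof}
For a non-empty word $u$, let $U_u$ be the union of all cliques and blocks whose words have $u$ as a prefix. All neighbors of $U_u$ outside $U_u$ lie in $Q_u$. Choose a word of length $2r$ uniformly at random, and let $u_i$ be its prefix of length $i$.

The sets $U_u$ for words $u$ of length $r$ are disjoint, so at most $k$ of them contain an entire district. Thus, $U_{u_r}$ contains a district with probability at most $kb^{-r}$. For $r<i\le2r$ and any choice of $u_{i-1}$, the set $Q_{u_i}$ lies in a single district with conditional probability at least $\rho$. So the probability that this happens for no such $i$ is at most $(1-\rho)^r$.

Suppose that $U_{u_r}$ contains no district and that $Q_{u_i}$ lies in a single district for some $i>r$. Any other district meeting $U_{u_i}$ would be contained in $U_{u_i}\subseteq U_{u_r}$, which is impossible. Hence the block of the chosen word lies in a single district.

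The cliques and the non-ordinary block together have the size of one ordinary block. It follows that all but at most $\zeta n$ vertices lie in ordinary blocks that are not divided. Each such block has the exact color proportions $m_j/m$, which proves the first claim. A largest district has at least $n/k$ vertices. In it, $c_1$ leads every other color by at least $\frac{m_1-m_2}{m}\cdot\frac nk-2\zeta n=\MOV(V)/k-2\zeta n$.
\end{proof}

Let $\mathcal{E}$ consist of all $\kappa$-subsets of a set of size $k(\kappa-1)+1$. Then Lemma~\ref{le:no} applies with $\rho=1/b$, and letting $r$ grow gives the following.

\begin{proposition}\label{pr:tight}
For all $k,\kappa\ge2$, all positive rational proportions of at least two colors, and all $\delta>0$, there is a $\kappa$-connected graph with these color proportions in which every $k$-districting has a district with margin at least $\MOV(V)/k-\delta n$.
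\end{proposition}

If instead the hypergraph can be 2-colored, then the blocks can be divided freely.

\begin{lemma}\label{le:yes}
Let $(m_1,m_2,m_3)=(2,1,1)$. If some map $X\to[2]$ is constant on no hyperedge, then there is a $2$-districting with two districts of size $n/2$ and margin zero.
\end{lemma}
\begin{proof}
Divide every clique according to this map. Then every set $Q_u$ meets both districts. By induction on the word length, both districts are connected, however we assign the block vertices. Put all $n/4$ vertices of color $c_2$ into $V_1$ and all $n/4$ vertices of color $c_3$ into $V_2$. There are $L\le n/4$ clique vertices. So we can distribute the block vertices of color $c_1$ such that each district has exactly $n/4$ vertices of this color.
\end{proof}

We reduce from \textsc{E4-Set Splitting}. H\aa stad~\cite{Hastad} proved that it is NP-hard to distinguish families of 4-element sets that have a 2-coloring without monochromatic sets from families in which every 2-coloring leaves at least a $1/10$ fraction of the sets monochromatic. (His result allows any constant below $1/8$.)

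Fix $\kappa\ge2$ and $\delta\in(0,1)$. Given such a family, replace every element by a cloud of $2\kappa-1$ copies. Replace every set by the $\beta=\binom{2\kappa-1}{\kappa}^4$ hyperedges that consist of $\kappa$ copies of each of its four elements. A 2-coloring without monochromatic sets carries over to the hypergraph. Conversely, given a 2-coloring of the hypergraph, color each element by the majority in its cloud. Every monochromatic set then yields a monochromatic hyperedge. So, for a no-instance, Lemma~\ref{le:no} applies with $k=2$ and $\rho=1/(10\beta)$.

Use the proportions $(2,1,1)$, so that $\MOV(V)/2=n/8$. Choose a constant $r$ with $3\cdot2^{-r}+(1-\rho)^r\le\delta/16$. Then $2\zeta n\le\delta\MOV(V)/2$, and the construction takes polynomial time. Lemmas~\ref{le:no} and~\ref{le:yes} now give our hardness result.

\begin{theorem}\label{th:hard}
For all fixed $\kappa\ge2$ and $\delta\in(0,1)$, it is NP-hard to distinguish the following cases for a $\kappa$-connected graph with three colors and $\MOV(V)=n/4$:
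\begin{enumerate}
\item[(i)] some $2$-districting has two districts of size $n/2$ and margin zero;
\item[(ii)] every $2$-districting has a district with margin at least $(1-\delta)\MOV(V)/2$.
\end{enumerate}
\end{theorem}

Thus, on $360$-connected graphs, \FCD{} with two equally large districts always has a solution for $\ell\ge\lceil\MOV(V)/2\rceil+1$. It is NP-hard when $\ell$ is any fixed fraction less than one of $\MOV(V)/2$.

\section{Conclusion}
We showed that connectivity linear in the number of districts guarantees the margins of victory of a proportional division, for any number of colors. Both the order of the connectivity and the asymptotic value of the margin are optimal.

Several challenges remain. First, our proof is topological. Can the districts be found in polynomial time, as is now possible for one color~\cite{HJKM}? Second, when $k$ is not a prime power, we need the tolerance $\varepsilon$. We do not know whether Theorem~\ref{th:main}(a) holds for all $k$, and $k=6$ with two colors is the first case our method misses. Third, we did not optimize constants. For two colors, connectivity $k+1$ would match the result of Soltan et al.~\cite{SYZ} for $k=2$.

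Finally, our theorems do not apply to planar maps, whose connectivity is at most five. It would be interesting to find conditions on such maps that guarantee small margins for any number of colors.

\end{document}
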